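\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist{nolistsep}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\co}{Conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Track}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{The Optimal Constant in Reifenberg's Isoperimetric Inequality}
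\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pugh showed that Reifenberg's isoperimetric inequality can be realized by ambient diffeomorphisms which fix the boundary set, with a constant depending on the ambient dimension. We prove this inequality with the optimal constant and the optimal radius, in every dimension and codimension, and we determine the case of equality. The boundary may be any compact set of finite measure. Only its rectifiable part enters the estimates, and the filling is always rectifiable. The main tool is a contraction made of nearest-point projections onto a decreasing sequence of convex sets.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\le m\le n$. We write $\omega_d$ for the volume of the unit ball of $\R^d$, and $\cH^d$ for Hausdorff measure, normalized to agree with Lebesgue measure on $\R^d$. Reifenberg proved that a compact set $A\subset\R^n$ is spanned by a compact set whose measure and distance from $A$ are controlled by $\cH^{m-1}(A)$ (\cite{reifenberg} Chapter 1, Lemma 8). Pugh showed that such a set can be reached from any other by deformation:

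\begin{thm}[\cite{pugh} Theorem 2]\label{thm:pugh}
For each $n$ there is a finite constant $K$ with the following property. Given compact sets $A,Y\subset\R^n$ and a positive number $L\ge \cH^{m-1}(A)^{1/(m-1)}$, one can find diffeomorphisms $\phi_i$ of $\R^n$ fixing $A$ for which $\phi_i(Y)$ converges in the Hausdorff metric to a set $\tilde Y$ with
\[ \cH^m(\tilde Y)^{m-1}\le K\,\cH^{m-1}(A)^m. \]
Outside a closed $(m-1)$-rectifiable set of finite $\cH^{m-1}$ measure, $\tilde Y$ lies in the convex hull of $A$ and within distance $KL$ of $A$. The set $\tilde Y$ is $m$-rectifiable provided that $A$ is $(m-1)$-rectifiable.
\end{thm}

We find the best constants in this theorem. Let $A^r$ be the $(m-1)$-rectifiable part of $A$, and let $R\ge0$ be the radius of a round $(m-1)$-sphere of the same measure:
\begin{equation}\label{eq:R}
\cH^{m-1}(A^r)=m\,\omega_m R^{m-1}.
\end{equation}

\begin{thm}\label{thm:main0}
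Let $A,Y\subset\R^n$ be non-empty compact sets with $\cH^{m-1}(A)<\infty$. There are diffeomorphisms $\phi_i$ of $\R^n$ fixing $A$ for which $\phi_i(Y)$ converges in the Hausdorff metric to an $m$-rectifiable subset $\tilde Y$ of the convex hull of $A$ with\footnote{Hausdorff measure is normalized differently in \cite{pugh}. There the constant would read $(\omega_{m-1}/m\omega_m)^m$.}
\[ \cH^m(\tilde Y)^{m-1}\le \frac{1}{m^m\,\omega_m}\,\cH^{m-1}(A^r)^m. \]
For every positive $L\ge R$, the set $\tilde Y$ lies within distance $L$ of $A$, outside a closed $(m-1)$-rectifiable set of finite $\cH^{m-1}$ measure.
\end{thm}

Theorem 3 of \cite{pugh} is a finer version of Theorem \ref{thm:pugh}, in which the diffeomorphisms are supported in a given ball and do not depend on $Y$. Our result holds in that form too. Moreover, one set $X$ serves for all $Y$, and we can say when equality occurs.

\begin{thm}\label{thm:main}
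Let $A$ be a non-empty compact subset of a closed ball $B\subset\R^n$, with $\cH^{m-1}(A)<\infty$, and define $R$ by \eqref{eq:R}. There are a compact $m$-rectifiable set $X$ with $A\subset X\subset\co(A)$, and diffeomorphisms $(\phi_i)_{i\in\N}$ of $\R^n$ fixing $A\cup(\R^n\setminus B)$, with the following properties.
\begin{enumerate}[(a)]
\item If $Y\subset B$ is closed and non-empty, and $Y\cap\partial B\subset A$, then a subsequence of $(\phi_i(Y))_{i\in\N}$ converges in the Hausdorff metric to a subset of $X$.
\item We have $\cH^m(X)\le\omega_mR^m$.
\item If $R>0$, then equality holds in (b) if and only if $A^r$ is a round $(m-1)$-sphere up to an $\cH^{m-1}$ null set. In that case $X$ is the flat disk it bounds, up to an $\cH^m$ null set.
\item For every positive $L\ge R$, the points of $X$ at distance greater than $L$ from $A$ lie in a closed $(m-1)$-rectifiable set $S$ of finite $\cH^{m-1}$ measure.
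\item The set $X$ minimizes $\cH^m$ among the compact subsets of $B$ which satisfy (a) for some such sequence of diffeomorphisms.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main0} follows by taking $B$ to contain $A\cup Y$ in its interior. Notice that $\cH^m(X)=0$ when $A$ is purely unrectifiable. When $R>0$, the passage from Theorem \ref{thm:pugh} to Reifenberg's inequality described in \cite{pugh} \S1 now gives the latter with constant $(m^m\omega_m)^{-1}$ and radius $R$.

Neither the constant nor the radius can be improved. Let $A$ be a round $(m-1)$-sphere of radius $R$ and let $Y$ be the flat disk it bounds. By degree theory, the orthogonal projection of $\phi_i(Y)$ to the plane of $Y$ covers $Y$, and so the same is true of $\tilde Y$. Hence $\cH^m(\tilde Y)\ge\omega_mR^m$, and if $L<R$, a part of $\tilde Y$ of positive $\cH^m$ measure is at distance greater than $L$ from $A$. The same argument with a large $(m-2)$-sphere, for which $R=0$, shows that an exceptional set of dimension $m-1$ is unavoidable.

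The sharp constant comes from the following statement, which may be useful by itself.

\begin{thm}\label{thm:contract}
Let $A\subset\R^n$ be non-empty, compact and $(m-1)$-rectifiable, with $\cH^{m-1}(A)<\infty$, and let $\eps>0$. There is a Lipschitz homotopy $f_t:\co(A)\to\co(A)$, $0\le t\le 1$, from the identity to a constant map, such that every $f_t$ is $1$-Lipschitz and $\cH^m\big(\bigcup_t f_t(A)\big)\le\omega_mR^m+\eps$.
\end{thm}

The closest earlier result is Almgren's optimal isoperimetric inequality for currents and mappings \cite{almgren}. For currents, the sharp radius is due to Bombieri and Simon \cite{bombierisimon}, and the sharp constant has recently been extended to CAT(0) spaces \cite{openai,lytchak}. These theorems fill a given cycle or map. They do not provide an ambient deformation of $Y$, and they do not apply to an arbitrary compact set $A$. Homotopy fillings of arbitrary compact sets are constructed in \cite{llnr,avvakumov}, with estimates for Hausdorff content and non-optimal constants independent of $n$.

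From \cite{almgren} we take the idea of comparing the area lost with the volume swept out, and of finding a favorable deformation on the boundary of the convex hull. A related use of that idea appears in \cite{kpp}. Lemma \ref{lem:convex} is a form of Almgren's area--mean curvature inequality. Santilli \cite{santilli}, following Menne, proved that inequality for compact sets with bounded mean curvature in the viscosity sense; we need a version which uses only convex barriers. Our main new step is to carry out the whole contraction by projections onto nested convex sets, which is a discrete sweeping process in the sense of Moreau \cite{moreau}. Because the sets are nested, the contraction can be converted into diffeomorphisms fixing $A$.

\section{Notation}

We put $k=m-1$, and write $c_n$ for positive constants depending only on $n$. The closed ball about $x$ of radius $r$ is $B(x,r)$, and the closed $r$-neighborhood of a set $E$ is $N(E,r)$. Diffeomorphisms are $C^\infty$. A set is \emph{\textbf{$d$-rectifiable}} if countably many Lipschitz images of $\R^d$ cover $\cH^d$ almost all of it. A Borel set $E$ with $\cH^d(E)<\infty$ is the disjoint union of a $d$-rectifiable Borel set $E^r$ and a purely $d$-unrectifiable set $E^u$, uniquely up to null sets. The value of $d$ will be clear from context. Let
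\[ \Phi(a)=\omega_m\Big(\frac{a}{m\omega_m}\Big)^{m/k},\qquad\text{so that}\qquad \Phi(m\omega_mr^k)=\omega_mr^m,\quad \Phi'(m\omega_mr^k)=\frac rk. \]
The function $\Phi$ is increasing and convex.

Let $B$ be a convex body, that is, a compact convex set with interior points, and let $A\subset B$ be compact. Let $\cD(A,B)$ be the group of diffeomorphisms of $\R^n$ fixing $A\cup(\R^n\setminus B)$ pointwise. Let $\cY(A,B)$ be the family of compact sets $Y\subset B$ with $Y\cap\partial B\subset A$. For compact $Y,X\subset B$, we write $Y\leadsto X$ if every neighborhood of $X$ contains $\phi(Y)$ for some $\phi\in\cD(A,B)$. This relation is transitive. A compact set $X\subset B$ is a \emph{\textbf{spine}} for $(A,B)$ if $Y\leadsto X$ for all $Y\in\cY(A,B)$. Every spine contains $A$. If every neighborhood of a compact set $X\subset B$ contains a spine, then $X$ is a spine.

For a non-empty compact convex set $C$, let $\pi_C$ be the nearest-point projection onto $C$, which is $1$-Lipschitz, and let $T_C(E)=\bigcup_{x\in E}[x,\pi_C(x)]$. A \emph{\textbf{chain}} is a finite sequence $\cC=(C_1,\dots,C_J)$ of such sets with $C_1\supset\dots\supset C_J$. It is \emph{\textbf{complete}} if $C_J$ is a point. Given a compact set $E$, put $E_0=E$ and $E_j=\pi_{C_j}(E_{j-1})$. We call $E_J$ the \emph{\textbf{result}} of applying $\cC$ to $E$, and define
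\[ \Tr_\cC(E)=\bigcup_{j=1}^J T_{C_j}(E_{j-1}),\qquad \cost_\cC(E)=\sum_{j=1}^J\int_{E_{j-1}}\dist(x,C_j)\,d\cH^k(x). \]
The track is compact, and is a $1$-Lipschitz function of $E$ in the Hausdorff metric. The map $(x,s)\mapsto (1-s)x+s\pi_C(x)$ is $1$-Lipschitz in $x$ and has speed $\dist(x,C)$ in $s$. So if $E$ is $k$-rectifiable of finite measure, then its track is $m$-rectifiable, and by the area formula
\begin{equation}\label{eq:track}
\cH^m(\Tr_\cC(E))\le\cost_\cC(E).
\end{equation}

For a symmetric matrix $Q$, let $Q[z]=Qz\cdot z$, and let $\tr_kQ$ be the sum of its $k$ smallest eigenvalues. This is the least trace of the quadratic form on a $k$-plane. Let $C$ be a compact convex set with more than one point, and let $\lambda>0$. A \emph{\textbf{$\lambda$-cap}} of $C$ at $x_0\in C$ is a convex function $q:\R^n\to\R$ which is negative on $C\setminus\{x_0\}$ and satisfies
\[ q(x_0+z)=\nu\cdot z+\tfrac12Q[z]\ \text{ for small } z,\qquad\text{where}\quad \tr_kQ>\lambda|\nu|. \]
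Necessarily $\nu\ne0$, and $x_0$ is an extreme point of $C$.

Finally, given an open set $\Omega\subset\R^n$ and $\delta>0$, a \emph{\textbf{Whitney triangulation}} of mesh $\delta$ is a locally finite triangulation of $\Omega$ with three properties. Its simplices of positive dimension satisfy
\[ \diam\sigma\le\min(\delta,\dist(\sigma,\partial\Omega))\le c_n\diam\sigma; \]
they belong to a finite list of similarity classes depending only on $n$; and none of them meets both open sides of $\{x_n=0\}$. One is obtained in the standard way, by barycentric subdivision of the cell structure formed by a decomposition of $\Omega$ into dyadic Whitney cubes (\cite{stein} VI.1).

\section{Lemmas and Constructions}

The first two lemmas turn projections into diffeomorphisms. We use a flow which is stopped on the set to be fixed, as in \cite{pugh} Lemma 6.

\begin{lem}\label{lem:flow}
Let $Y$ be compact, let $C$ be non-empty, compact and convex, and let $Z$ be closed with bounded complement. Every neighborhood of
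\[ W=\pi_C(Y)\cup T_C\big(Z\cap T_C(Y)\big) \]
contains $\phi(Y)$ for some diffeomorphism $\phi$ fixing $Z$.
\end{lem}

\begin{proof}
Take a smooth function $\theta\ge0$ whose zero set is $Z$, and let $\phi_t$ be the flow of the compactly supported Lipschitz field $v(x)=\theta(x)(\pi_C(x)-x)$. Since $\pi_C$ is constant on $[y,\pi_C(y)]$, the point $\phi_t(y)$ moves monotonically along this segment.

Suppose that $t_i\to\infty$, that $y_i\in Y$ converges to $y$, and that $\phi_{t_i}(y_i)\to z$. Then $z\in[y,\pi_C(y)]$. If $z\ne\pi_C(y)$ and $[y,z]$ misses $Z$, then $|v|$ has a positive lower bound near $[y,z]$, which contradicts $t_i\to\infty$. Thus $z\in W$. It follows that a given open neighborhood of $W$ contains $\phi_t(Y)$ for some $t$. Now replace $\pi_C$ in the definition of $v$ by its mollifications. The time $t$ flows of these fields are diffeomorphisms fixing $Z$, and they converge uniformly to $\phi_t$.
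\end{proof}

\begin{lem}\label{lem:spine}
Let $A$ be a non-empty compact subset of a convex body $B$.
\begin{enumerate}[(a)]
\item If $\cC$ is a complete chain in $B$, then $\Tr_\cC(A)$ is a spine.
\item If $B$ is a ball and $X$ is a spine, then $\pi_{\co(A)}(X)$ is a spine.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Shrinking the chain slightly towards an interior point of $B$ changes the track only slightly in the Hausdorff metric. So we may assume $C_1\subset\inte B$. Let $A_j$ be the successive projections of $A$, and let $X_j=\Tr_{(C_1,\dots,C_j)}(A)$. Then $X_j\cap C_j=A_j$. Indeed, $T_{C_j}(A_{j-1})\cap C_j=A_j$, and by induction $X_{j-1}\cap C_j\subset A_{j-1}\cap C_j\subset A_j$.

Let $Y\in\cY(A,B)$. Since $T_{C_1}(Y)\cap\partial B\subset A$, Lemma \ref{lem:flow} with $Z=A\cup(\R^n\setminus\inte B)$ gives $Y\leadsto C_1\cup X_1$. Next apply Lemma \ref{lem:flow} to the set $C_j$, with $C=C_{j+1}$ and $Z=X_j\cup(\R^n\setminus\inte B)$. Here $T_{C_{j+1}}(C_j)=C_j$ meets $Z$ in $A_j$, so $C_j\cup X_j\leadsto C_{j+1}\cup X_{j+1}$. Since $C_J=A_J\subset X_J$, we conclude that $Y\leadsto X_J$.

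(b) Write $\pi=\pi_{\co(A)}$. As $B$ is strictly convex, $\co(A)\cap\partial B\subset A$, and a segment in $B$ can meet $\partial B$ only at its ends. So Lemma \ref{lem:flow} gives $Y'\leadsto\pi(Y')\cup A$ for every $Y'\in\cY(A,B)$. Given $Y\in\cY(A,B)$ and an open set $U\supset\pi(X)\supset A$, first move $Y$ to a set $Y'\subset\pi^{-1}(U)$, and then move $Y'$ into $U$.
\end{proof}

The next three lemmas produce chains of nearly optimal cost.

\begin{lem}\label{lem:convex}
Let $E$ be compact with more than one point and $\cH^k(E)<\infty$, and let $r>0$. If $C=\co(E)$ has no $(k/r)$-cap, then $\cH^k(E^r)\ge m\omega_mr^k$. If equality holds, then $C$ lies in an affine $m$-plane.
\end{lem}

\begin{proof}
Put $\lambda=k/r$, and let $h(\nu)=\max_{x\in C}\nu\cdot x$. Where $h$ is differentiable, $g(\nu)=\nabla h(\nu)$ is the only point at which the maximum is attained, so $g(\nu)\in E$. By Alexandrov's theorem (\cite{villani} Theorem 14.25) and homogeneity, for all $\nu$ in a Borel set $D\subset S^{n-1}$ of full measure there is a symmetric matrix $H_\nu\ge0$ with $H_\nu\nu=0$ and
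\[ h(\nu+w)=h(\nu)+g(\nu)\cdot w+\tfrac12H_\nu[w]+o(|w|^2),\qquad g(\nu+w)=g(\nu)+H_\nu w+o(|w|). \]
The second expansion holds wherever $g$ is defined. It implies that $D$ is a countable union of measurable sets on which $g$ is Lipschitz. Let $s_1\ge s_2\ge\dots$ be the eigenvalues of $H_\nu$.

For $\nu\in D$ and $\eps>0$, choose a small $\rho>0$ and define a convex function by
\[ q_{\nu,\eps}(g(\nu)+z)=\nu\cdot z+\max_{|w|\le\rho}\Big(w\cdot z-\tfrac12(H_\nu+\eps I)[w]\Big). \]
For small $z$ this equals $\nu\cdot z+\frac12(H_\nu+\eps I)^{-1}[z]$. If $g(\nu)+z\in C$ and $|w|\le\rho$, then for $\rho$ small enough
\[ (\nu+w)\cdot z\le h(\nu+w)-h(\nu)-g(\nu)\cdot w\le\tfrac12H_\nu[w]+\tfrac\eps4|w|^2. \]
The maximizing $w$ is non-zero when $z\neq0$, so $q_{\nu,\eps}<0$ on $C\setminus\{g(\nu)\}$. As this function is not a $\lambda$-cap, $\sum_{i\le k}(s_i+\eps)^{-1}\le\lambda$ for all $\eps>0$. In particular $s_k>0$, and we may put $\kappa(\nu)=\sum_{i\le k}s_i^{-1}$.

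Thus $g$ has rank at least $k$ on $D$. If $g^{-1}(E^u)$ had positive measure, then Fubini's theorem would give a $k$-dimensional coordinate slice, and a subset of $g^{-1}(E^u)$ of positive measure in it, on which $g$ is Lipschitz with non-zero Jacobian. By the area formula $E^u$ would contain a rectifiable set of positive measure, which is impossible. So we may assume $g(D)\subset E^r$.

We can now use the coarea theorem for maps between rectifiable sets (\cite{federer} 3.2.22). After we discard a null set from $D$, it shows that the image of $H_\nu$ is the tangent $k$-plane $P_x$ of $E^r$ at $x=g(\nu)$, and that
\begin{equation}\label{eq:coarea}
\cH^{n-1}(S^{n-1})=\int_{E^r}\int_{D\cap g^{-1}(x)}\frac{1}{s_1\cdots s_k}\,d\cH^{n-m}(\nu)\,d\cH^k(x).
\end{equation}
Since $H_\nu\nu=0$, the fiber $D\cap g^{-1}(x)$ lies in the unit sphere of $P_x^\perp$.

Take finitely many $\nu_j$ in one fiber, and numbers $t_j>0$. The function $\sum t_jq_{\nu_j,\eps}$ is negative on $C\setminus\{x\}$. Its Hessian at $x$ is $\sum t_j(H_{\nu_j}+\eps I)^{-1}$, which preserves $P_x$, is bounded there as $\eps\to0$, and is $\eps^{-1}\sum t_j$ times the identity on $P_x^\perp$. So its $\tr_k$ tends to $\sum t_j\kappa(\nu_j)$. As there is no $\lambda$-cap,
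\[ \sum t_j\kappa(\nu_j)\le\lambda\Big|\sum t_j\nu_j\Big|. \]
This says that the convex hull of the vectors $\nu/\kappa(\nu)$, for $\nu$ in the fiber, is at distance at least $1/\lambda$ from the origin. Hence there is a unit vector $e_x\in P_x^\perp$ with $\kappa(\nu)\le\lambda\,e_x\cdot\nu$ on the fiber. By the inequality of arithmetic and geometric means,
\[ (s_1\cdots s_k)^{-1}\le(\kappa(\nu)/k)^k\le r^{-k}(e_x\cdot\nu)^k. \]
The inner integral in \eqref{eq:coarea} is therefore at most $r^{-k}J$, where $J=\int_{S^{n-m}}\max(\nu_1,0)^k\,d\cH^{n-m}$. Polar coordinates in the first $m$ variables give $\cH^{n-1}(S^{n-1})=m\omega_mJ$, and the inequality follows.

If equality holds, then for some $x$ the fiber is dense in the hemisphere $\{\nu\in P_x^\perp:|\nu|=1,\ e_x\cdot\nu\ge0\}$. All vectors in this hemisphere are then outer normals of $C$ at $x$, so $C\subset x+P_x+\R e_x$.
\end{proof}

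\begin{lem}\label{lem:cut}
Let $q$ be a $\lambda$-cap of $C$ at $x_0$, and let $\eta>0$. There are $\rho>0$ and $0<t<-\min_Cq$ with the following property. Let $D$ be compact and convex with $C\subset D\subset N(C,\rho)$, and put $D'=D\cap\{q\le-t\}$ and $\ell=\dist(\cdot,D')$. Then $\ell\le\eta$ on $D$, and every compact $k$-rectifiable set $E\subset D$ of finite measure satisfies
\[ \cH^k(\pi_{D'}(E))\le\cH^k(E)-\lambda\int_E\ell\,d\cH^k. \]
\end{lem}

\begin{proof}
Let $Q$ be the Hessian of $q$ at $x_0$. Choose $\beta>|\nabla q(x_0)|$ such that $\Lambda=\tr_kQ/\beta$ is greater than $\lambda$. Let $U$ be a ball about $x_0$ of diameter at most $\eta$, so small that $q$ is quadratic near $U$, that $|\nabla q|\le\beta$ on $U$, and that
\[ (1+2\Lambda s)^{-1/2}\le1-\lambda s\qquad\text{for } 0\le s\le\diam U. \]
Choose $t$ and $\rho$ so small that $N(C,\rho)\cap\{q\ge-t\}\subset U$ and $t<-\min_Cq$.

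Let $x\in D\setminus D'$ and $y=\pi_{D'}(x)$. Since $[y,x]\subset D$, we have $q(y)=-t$. So $x,y\in U$ and $\ell(x)\le\diam U\le\eta$. Because $D$ meets $\{q<-t\}$, the multiplier rule (\cite{rockafellar} \S23) gives
\[ x-y=\alpha\nabla q(y)+\xi, \]
where $\alpha\ge0$ and $\xi\cdot(z-y)\le0$ for all $z\in D$. Taking the inner product with $x-y$ shows that $\alpha\ge\ell(x)/\beta$.

Let $x'$ be another point of $D\setminus D'$, with projection $y'$. From $q(y)=q(y')$ we get $\nabla q(y)\cdot(y-y')=\frac12Q[y-y']$, and hence
\[ (x-y)\cdot(y-y')\ge\frac{\ell(x)}{2\beta}\,Q[y-y']. \]
Add the same inequality with $x$ and $x'$ exchanged, and use $|u|^2\ge|v|^2+2(u-v)\cdot v$. This gives
\[ |x-x'|^2\ge|y-y'|^2+\frac{\ell(x)+\ell(x')}{\beta}\,Q[y-y']. \]
So at almost every $x\in E\setminus D'$, the tangential differential $G$ of $\pi_{D'}$ on $E$ satisfies
\[ |w|^2\ge\big(I+2\beta^{-1}\ell(x)Q\big)[Gw] \]
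for all tangent vectors $w$. On any $k$-plane, the form on the right has determinant at least $1+2\Lambda\ell(x)$. The Jacobian of $G$ is thus at most $(1+2\Lambda\ell(x))^{-1/2}\le1-\lambda\ell(x)$. On $E\cap D'$ the projection is the identity and $\ell=0$. The area formula completes the proof.
\end{proof}

\begin{lem}\label{lem:sweep}
Let $E$ be non-empty, compact and $k$-rectifiable, with $\cH^k(E)<\infty$. For every $\eps>0$ there is a complete chain $\cC$ in $\co(E)$ with $\cost_\cC(E)\le\Phi(\cH^k(E))+\eps$.
\end{lem}

\begin{proof}
Fix $\eta>0$ and put $\Psi(a)=\Phi(a+2\eta)$. For sets $P,P'$ of the same kind as $E$, write $P'\preceq P$ if $P'$ is the result of applying to $P$ a chain in $\co(P)$ of cost at most $\Psi(\cH^k(P))-\Psi(\cH^k(P'))$. This relation is reflexive, and it is transitive because such chains can be concatenated. Let $w(P)$ be the mean width of $\co(P)$. On compact convex sets, $w$ is continuous and strictly increasing. Starting from $P_1=E$, choose $P_{j+1}\preceq P_j$ with
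\begin{equation}\label{eq:greedy}
w(P_{j+1})\le\inf\{w(P'):P'\preceq P_j\}+1/j.
\end{equation}
The sets $D_j=\co(P_j)$ decrease to a compact convex set $C$, and the numbers $a_j=\cH^k(P_j)$ decrease to a limit $a$. A subsequence of $(P_j)$ has a Hausdorff limit $P_\infty$, and $\co(P_\infty)=C$. Each $P_l$ with $l\ge j$ is a $1$-Lipschitz image of $P_j$. By the Arzel\`a--Ascoli theorem so is $P_\infty$. Thus $\cH^k(P_\infty)\le a$.

We claim that $C$ is a point. If not, then by Lemma \ref{lem:convex} it has a $\lambda$-cap $q$ with $\lambda=1/\Phi'(a+\eta)$. Apply Lemma \ref{lem:cut}, with the bound on $\ell$ so small that $\lambda\ell\,\cH^k(E)\le\eta$. For large $j$ we may take $D=D_j$. Let $D_j'=D_j\cap\{q\le-t\}$ and $P_j'=\pi_{D_j'}(P_j)$, and let $b_j$ be the cost of this projection. Then $\lambda b_j\le\eta$ and $\cH^k(P_j')\le a_j-\lambda b_j$. By convexity of $\Phi$,
\[ \Psi(a_j)-\Psi(\cH^k(P_j'))\ge\Phi(a_j+2\eta)-\Phi(a_j+2\eta-\lambda b_j)\ge\lambda b_j\,\Phi'(a+\eta)=b_j. \]
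So $P_j'\preceq P_j$, and \eqref{eq:greedy} gives $w(C)\le w(D_j')+1/j$. But the sets $D_j'$ decrease to $C\cap\{q\le-t\}$, which is a proper subset of $C$. This is a contradiction.

Now take the chain leading from $E$ to $P_j$ and append the point $C$. The total cost is at most $\Phi(\cH^k(E)+2\eta)+\cH^k(E)\diam D_j$. Choose $\eta$ small and then $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Take the chain given by Lemma \ref{lem:sweep} for $E=A$. Join the maps $\mathrm{Id}$, $\pi_{C_1}$, $\pi_{C_2}\circ\pi_{C_1},\dots$ successively by straight-line homotopies, and apply \eqref{eq:track}.
\end{proof}

To handle unrectifiable sets and to bound the radius, we use the projection of Federer and Fleming \cite{ff}. The fact that it can be made to annihilate the unrectifiable part is known; see \cite{feuvrier,labourie,pughBF}. We prove the form that we need.

\begin{lem}\label{lem:FF}
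Let $1\le d\le n$, and let $\cT$ be a Whitney triangulation of $\Omega$ of mesh $\delta$. Let $\cF\subset\cT$ contain every simplex which has a face in $\cF$, and let $O$ be the union of the relative interiors of the members of $\cF$, an open set. Let $E$ be compact with $\cH^d(E\cap O)<\infty$. There is a continuous map $f:E\to\R^n$, equal to the identity on $E\setminus O$ and mapping $E\cap\sigma$ into $\sigma$ for each $\sigma\in\cT$, such that $E'=f(E)$ has the following properties.
\begin{enumerate}[(a)]
\item The set $E'\cap O$ lies in the union of the $(d-1)$-skeleton and those $d$-simplices of $\cF$ which are contained in $E'$.
\item We have $\cH^d(E'\cap O)\le c_n\cH^d((E\cap O)^r)$.
\item Every neighborhood of $E'$ contains $\psi(E)$ for some diffeomorphism $\psi$ which is the identity outside $O\cap N(E,2\delta)$ and preserves the half-space $\{x_n\ge0\}$.
\end{enumerate}
\end{lem}

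\begin{proof}
We work in stages $j=n,n-1,\dots,d$. At the start of stage $j$ we have a compact set $P$, initially $E$, such that $P\cap O$ lies in the $j$-skeleton and has finite $\cH^d$ measure. In each $j$-simplex $\sigma\in\cF$ which is not contained in $P$, choose a relative interior point $p\notin P$, and map $P\cap\sigma$ to the relative boundary $\partial\sigma$ by the radial projection $f_p$ from $p$. Leave the rest of $P$ fixed. The resulting map is continuous, because $\cT$ is locally finite and its simplices shrink near $\partial\Omega$. If $j>d$, no $j$-simplex of $\cF$ is contained in $P$, so the next stage can begin. After the last stage we have (a).

For $j>d$ we choose $p$ in a $j$-dimensional ball inside $\sigma$ whose radius and distance from $\partial\sigma$ are comparable to $\diam\sigma$. Let $P_\sigma$ be the part of $P$ in the relative interior of $\sigma$. The local Lipschitz constant of $f_p$ at $x$ is at most $c_n\diam\sigma/|x-p|$, and $|x-p|^{-d}$ is integrable in $p$. Averaging over $p$, we find a set of points $p$ of positive measure for which $f_p$ increases the $\cH^d$ measures of $P_\sigma$ and $P_\sigma^r$ by at most a factor $c_n$.

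Also, $f_p(P_\sigma^u)$ is purely unrectifiable for almost every $p$. To see this, work in the $j$-plane of $\sigma$. By the Besicovitch--Federer theorem (\cite{mattila} Theorem 18.1), a set of finite $\cH^d$ measure in $\R^j$ is purely $d$-unrectifiable if and only if almost every affine $(j-d)$-plane misses it. Let $\Pi$ be the hyperplane containing a facet of $\sigma$. An affine $(j-1-d)$-plane $\Lambda\subset\Pi$ can meet $f_p(P_\sigma^u)$ only if the plane spanned by $p$ and $\Lambda$ meets $P_\sigma^u$. The map sending $(p,\Lambda)$ to this plane is a submersion. By Fubini's theorem, for almost every $p$, almost every $\Lambda$ misses $f_p(P_\sigma^u)$. This proves the assertion; when $j-1=d$ it says that the image is null.

We choose $p$ with all of these properties. Then each stage $j>d$ multiplies the measure of the rectifiable part of $P\cap O$ by at most $c_n$. At the start of stage $d$ the set $P\cap O$ is rectifiable, and that stage does not increase its measure. This proves (b).

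It is enough to prove (c) for one stage, with $E$ and $E'$ replaced by $P$ and its image. Fix a neighborhood of the image. It already contains $P_\sigma$ for all but finitely many $\sigma$, since only finitely many simplices meeting $P$ have diameter above a given positive bound. For each of the others that we projected, take a smooth $\theta\ge0$ which is positive exactly on the open star of $\sigma$, and consider the flow of $\theta(x)(x-p)$. The open star meets $P$ only in $P_\sigma$. The flow keeps $P\cap\sigma$ in $\sigma$, and on this compact set it converges to $f_p$, uniformly by Dini's theorem. Let $\psi$ be the composition of these finitely many flows at a large time. Each star lies in $O\cap N(E,2\delta)$. Each field is tangent to $\{x_n=0\}$ if $\sigma$ lies in that hyperplane, and vanishes on it otherwise. So $\psi$ is as required.
\end{proof}

\begin{lem}\label{lem:replace}
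Let $A$ be a non-empty compact subset of a ball $B$, with $\cH^k(A)<\infty$ and $\partial B\not\subset A$. There is a constant $c=c(A,B)$ with the following property. For every $\delta>0$ and every compact $G\subset A^r$, there is a non-empty compact $k$-rectifiable set $A'$ such that
\[ G\subset A'\subset B,\qquad \cH^k(A'\setminus G)\le c\,\cH^k(A^r\setminus G), \]
and such that $\Tr_\cC(A')\cup(B\cap N(A,\delta))$ is a spine for $(A,B)$ whenever $\cC$ is a complete chain in $B$.
\end{lem}

\begin{proof}
Choose $b\in\partial B\setminus A$ and a M\"obius transformation $\iota$ taking $B\setminus\{b\}$ onto $\{x_n\ge0\}$. It is bi-Lipschitz on a fixed compact neighborhood of $A$. Apply Lemma \ref{lem:FF} with $d=k$, $E=\iota(A)$, $\Omega=\R^n\setminus\iota(G)$, $\cF=\cT$ and a sufficiently small mesh, and put $A'=\iota^{-1}(E')$. This set has the stated rectifiability and measure. Moreover, every neighborhood of $A'$ contains $\psi(A)$ for some diffeomorphism $\psi$ which preserves $B$ and is the identity outside $N(A,\delta)$.

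Let $Y\in\cY(A,B)$, and let $U$ be an open set containing $\Tr_\cC(A')\cup(B\cap N(A,\delta))$. Choose $\psi$ with $\psi(A)$ in so small a neighborhood of $A'$ that $\Tr_\cC(\psi(A))\subset U$. Since $\psi(Y)\in\cY(\psi(A),B)$, Lemma \ref{lem:spine}(a) gives $\phi\in\cD(\psi(A),B)$ with $\phi(\psi(Y))\subset U\cap B$. The map $\psi^{-1}\circ\phi\circ\psi$ belongs to $\cD(A,B)$, and it takes $Y$ into $\psi^{-1}(U\cap B)$. This set lies in $U$, because $\psi^{-1}$ preserves $B\cap N(A,\delta)$ and fixes the rest of $B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:sweep} and \ref{lem:replace} give spines which nearly satisfy (b), but only outside a small neighborhood of $A$. We therefore minimize measure outside such neighborhoods and let them shrink. As in \cite{dgm} and \cite{elliptic}, we pass to a weak limit of measures. Lemma \ref{lem:sweep}, used a second time in balls, gives the sharp lower density bound for the limit, and this controls both the measure of its support and the distance of the support from $A$.

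\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\partial B\subset A$, then $m=n$, the radius of $B$ is at most $R$, and $B$ is the only spine. In this case $X=B$ and $\phi_i=\mathrm{Id}$ satisfy all the assertions. So assume $\partial B\not\subset A$.

Put $a=\cH^k(A^r)$ and $\pi=\pi_{\co(A)}$. Note that $\pi$ maps each $N(A,\delta)$ into itself. Let $\cS_\delta$ be the family of spines $Z\subset\co(A)$ for which $Z\setminus N(A,\delta)$ is $m$-rectifiable, and define
\[ F_\delta=\inf_{Z\in\cS_\delta}\cH^m(Z\setminus N(A,\delta)),\qquad F=\lim_{\delta\searrow0}F_\delta. \]
The limit exists because $F_\delta$ is monotone in $\delta$. Fix a sequence $\delta_i\searrow0$. We call a sequence $X_i\in\cS_{\delta_i}$ \emph{minimizing} if $\cH^m(X_i\setminus N(A,\delta_i))\to F$.

\emph{Step 1. The upper bound.} Let $A^*\subset A$ be the support of $\cH^k\llcorner A^r$. Choose compact sets $G_i\subset A^r\cap A^*$ with $\cH^k(A^r\setminus G_i)\to0$. Let $A_i$ be the set given by Lemma \ref{lem:replace} for $G_i$ and $\delta_i$, so that $\cH^k(A_i\setminus G_i)\to0$. For any complete chain $\cC_i$ in $B$, Lemma \ref{lem:spine}(b) and \eqref{eq:track} show that
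\begin{equation}\label{eq:competitor}
Z_i=\pi\big(\Tr_{\cC_i}(A_i)\cup(B\cap N(A,\delta_i))\big)\in\cS_{\delta_i},\qquad \cH^m(Z_i\setminus N(A,\delta_i))\le\cost_{\cC_i}(A_i).
\end{equation}
By Lemma \ref{lem:sweep}, $F\le\Phi(a)=\omega_mR^m$.

\emph{Step 2. The density bound.} Let $(X_i)$ be any minimizing sequence. We will make a particular choice in Step 5 if $F=\omega_mR^m>0$. After passing to a subsequence, the measures $\mu_i=\cH^m\llcorner(X_i\setminus N(A,\delta_i))$ converge weakly to a measure $\mu$ on $\co(A)$ of mass $F$. The numbers $\eps_i=\mu_i(\R^n)-F_{\delta_i}$ tend to zero. Put $M=\spt\mu\setminus A$. We claim that
\begin{equation}\label{eq:density}
\mu(B(x,r))\ge\omega_mr^m\qquad\text{for } x\in M \text{ and } 0<r<\dist(x,A).
\end{equation}

For almost every such $r$ and all large $i$, the set $\Gamma_i(r)=X_i\cap\partial B(x,r)$ is $k$-rectifiable of finite measure, and $B(x,r)$ misses $N(A,\delta_i)$. Put $\Gamma=\Gamma_i(r)\cup\{x\}$ and $B'=B\cap B(x,r)$. Since $X_i\cap\partial B\subset A$, we have $X_i\cap B'\in\cY(\Gamma,B')$. Let $\cC$ be a complete chain in $\co(\Gamma)$. Lemma \ref{lem:spine}(a) for the pair $(\Gamma,B')$ gives
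\[ X_i\leadsto(X_i\setminus\inte B(x,r))\cup\Tr_\cC(\Gamma), \]
so the set on the right belongs to $\cS_{\delta_i}$. By Lemma \ref{lem:sweep} and \eqref{eq:track},
\[ \mu_i(\inte B(x,r))\le\Phi\big(\cH^k(\Gamma_i(r))\big)+\eps_i. \]
Writing $u(r)=\mu(B(x,r))$, we get $\liminf_i\cH^k(\Gamma_i(r))\ge\Phi^{-1}(u(r))$ for almost every $r$. The coarea formula and Fatou's lemma then give
\[ u(s)-u(r)\ge\int_r^s\Phi^{-1}(u(t))\,dt \]
for almost all $r<s<\dist(x,A)$. Hence $u'\ge m\,\omega_m^{1/m}u^{k/m}$ almost everywhere. As $u$ is positive and non-decreasing, integrating the derivative of $u^{1/m}$ proves \eqref{eq:density}.

A measure whose upper $m$-density is at least $1$ on a set dominates $\cH^m$ on that set (\cite{mattila} Theorem 6.9). So \eqref{eq:density} has two consequences:
\begin{equation}\label{eq:M}
\mu\ge\cH^m\llcorner M,\qquad\qquad M\subset N(A,R_0),\quad\text{where } R_0=(F/\omega_m)^{1/m}\le R.
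\end{equation}

\emph{Step 3. The set $X$.} Take a Whitney triangulation of $\Omega=\inte B\setminus(A\cup M)$. Let $\cW$ be the family of its $n$-simplices which meet $\co(A)$, and let $\Sigma$ be the union of their $k$-dimensional faces. Since $\co(A)\setminus\Omega=A\cup M$, every neighborhood of $A\cup M$ contains all but finitely many members of $\cW$. In particular $X^*=A\cup M\cup\Sigma$ is compact.

We show that $X^*$ is a spine. Let $U\supset X^*$ be open, and let $\cW_U$ be the finite family of members of $\cW$ not contained in $U$. Let $\cF$ consist of all simplices which meet a member of $\cW_U$, and define $O$ as in Lemma \ref{lem:FF}. The closure of $O$ is a compact subset of $\Omega$, so $\cH^m(X_i\cap O)\to0$. Lemma \ref{lem:FF} with $d=m$ gives sets $X_i'$ with $X_i\leadsto X_i'$ and $\cH^m(X_i'\cap O)\to0$. For large $i$, the set $X_i'$ contains no $m$-simplex of the finite family $\cF$, so $X_i'\cap O$ lies in the $k$-skeleton. Now every point of $X_i'$ lies in $A\cup M$ or in some $\sigma\in\cW$. If $\sigma\in\cW_U$, then $\sigma\subset O$, and the point lies in $\Sigma$. Thus $U$ contains the spine $X_i'$, as required.

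By Lemma \ref{lem:spine}(b),
\[ X=\pi(X^*)=A\cup M\cup\pi(\Sigma) \]
is a spine contained in $\co(A)$. It differs from $M$ by an $\cH^m$ null set, so $\cH^m(X)\le F$ by \eqref{eq:M}. This proves (b).

\emph{Step 4. Rectifiability and minimality.} Let $Z\subset\co(A)$ be any spine of finite $\cH^m$ measure, and let $G\subset Z^r$ be compact. Apply Lemma \ref{lem:FF} to $Z$ with $d=m$, using all the simplices of a Whitney triangulation of $\inte B\setminus(A\cup G)$. We obtain an $m$-rectifiable spine $Z'$ with
\[ \cH^m(Z')\le\cH^m(G)+c_n\cH^m(Z^r\setminus G). \]
The set $\pi(Z')$ belongs to every $\cS_\delta$. Letting $G$ exhaust $Z^r$ in measure, we get $F\le\cH^m(Z^r)$.

For $Z=X$ this gives $F\le\cH^m(X^r)\le\cH^m(X)\le F$. So $X$ is $m$-rectifiable, $\cH^m(X)=F$, and by \eqref{eq:M}, $\mu=\cH^m\llcorner M$. Any competitor in (e) is a spine. Its image under $\pi$ is a spine of no greater measure, and hence it has measure at least $F$. This proves (e).

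\emph{Step 5. The case of equality.} Suppose $F=\omega_mR^m>0$, and let $C=\co(A^*)$. As $G_i\subset C$, the cost of projecting $A_i$ onto $C$ tends to zero. The sets $E_i=\pi_C(A_i)$ contain $G_i$, and $\cH^k(E_i\setminus G_i)\to0$.

We claim that $C$ has no $(k/R)$-cap. Otherwise it has a $\lambda$-cap at some point $x_0$, with $\lambda>k/R=1/\Phi'(a)$. Apply Lemma \ref{lem:cut} with $D=C$, and put $b=\int_{A^r}\ell\,d\cH^k$. The extreme point $x_0$ belongs to $A^*$ and $\ell(x_0)>0$, so $b>0$. Also $b\le\eta a$, so if $\eta$ is small enough then
\[ b+\Phi(a-\lambda b)<\Phi(a). \]
Let $\cC_i$ consist of $C$, then $D'$, and then the chain given by Lemma \ref{lem:sweep} for $\pi_{D'}(E_i)$ with $\eps=1/i$. The cost of the second projection tends to $b$, and $\cH^k(\pi_{D'}(E_i))\le a-\lambda b+o(1)$. So \eqref{eq:competitor} gives $F\le b+\Phi(a-\lambda b)<\Phi(a)$, a contradiction.

By the equality case of Lemma \ref{lem:convex}, $C$ lies in an affine $m$-plane $\Pi$. Now let $\cC_i$ consist of $C$ followed by the chain given by Lemma \ref{lem:sweep} for $E_i$ with $\eps=1/i$. The costs are at most $F+o(1)$, so the sets $Z_i$ in \eqref{eq:competitor} form a minimizing sequence. We take this sequence as $(X_i)$. Only the first projection contributes to $\mu_i(\R^n\setminus C)$, which therefore tends to zero. Hence $M\subset\Pi$.

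Since $\mu=\cH^m\llcorner M$ and $A\cup M$ is closed, \eqref{eq:density} shows that $M$ is open in $\Pi$. Its boundary in $\Pi$ lies in $A$, and so has finite $\cH^k$ measure. By the theorems of Federer and De Giorgi (\cite{federer} 4.5.11, 4.5.6), $M$ has finite perimeter in $\Pi$, and its perimeter is the $\cH^k$ measure of its reduced boundary, a rectifiable subset of $A$. The perimeter is therefore at most $a=m\omega_mR^k$, while the volume is $\omega_mR^m$. Balls are the only extremal sets in the classical isoperimetric inequality (\cite{maggi} Theorem 14.1). So $M$ agrees almost everywhere with a closed disk $\Delta\subset\Pi$ of radius $R$. It follows that
\begin{equation}\label{eq:disk}
\partial\Delta\subset A,\qquad \cH^k(A^r\setminus\partial\Delta)=0,\qquad A\cup M=A\cup\Delta,
\end{equation}
where $\partial\Delta$ is the boundary sphere.

Conversely, if $A^r$ is a round sphere up to a null set, then the closed set $A$ contains that sphere. The degree argument of the introduction, applied to the flat disk it bounds, shows that every spine has measure at least $\omega_mR^m$. This proves (c).

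\emph{Step 6. The radius.} Let $L\ge R$ be positive. Let $\cW_L$ be the family of members of $\cW$ not contained in $N(A,L)$, and let $\Sigma_L$ be the union of their $k$-dimensional faces. By \eqref{eq:M}, $X\setminus N(A,L)\subset\pi(\Sigma_L)$. If $\cW_L$ is finite, we take $S=\pi(\Sigma_L)$. This is the case whenever $L>R_0$.

Otherwise $L=R_0=R>0$, and \eqref{eq:disk} holds. The center $o$ of $\Delta$ is the only point of $A\cup M$ which can lie outside the interior of $N(A,R)$. So $\cW_L$ accumulates only at $o$, and $o\in\inte B\setminus A$. Consider a point $x=o+y+z$ near $o$ and outside $N(A,R)$, with $y$ parallel and $z$ normal to $\Pi$. Since $\partial\Delta\subset A$, we have $(R-|y|)^2+|z|^2>R^2$, and hence $|z|\ge|y|$. Thus
\[ \dist(x,\partial\Omega)=|z|\ge|x-o|/2. \]
Consequently all but finitely many $\sigma\in\cW_L$ satisfy $\sigma\subset B(o,c_n\diam\sigma)$. Comparing volumes, we see that the number of members of $\cW_L$ with diameter in $(2^{-j-1},2^{-j}]$ is bounded independently of $j$. As $k\ge1$, this gives $\cH^k(\Sigma_L)<\infty$. The set $S=\pi(\Sigma_L)\cup\{o\}$ is closed, and (d) follows.

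\emph{Step 7. The diffeomorphisms.} The group $\cD(A,B)$ is separable in the uniform metric. Let $(\phi_i)_{i\in\N}$ list a countable dense subset, with each element repeated infinitely often. Let $Y\in\cY(A,B)$ be non-empty. Since $X$ is a spine, each neighborhood of $X$ contains $\phi_i(Y)$ for infinitely many $i$. Choose a subsequence whose $j$-th term lies in $N(X,1/j)$, and then a further subsequence which converges in the Hausdorff metric. Its limit is a subset of $X$. This proves (a), and the proof is complete.
\end{proof}

\end{document}
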